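# Locality-preserving operations on Levin–Wen codes and the Brauer–Picard group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all logical operations on a Levin–Wen code that preserve locality. For any unitary fusion category $\mathcal C$ and any closed oriented surface, each one is a product of Abelian anyon strings and a domain wall from the Brauer–Picard group of $\mathcal C$. The operation may use ancillas, measurements with local feedback and discarding, and its range may be a small fixed fraction of the system size. The classification is stable under small violations of locality and small leakage from the code. We also classify the operations between two different codes: up to strings, they consist of an invertible wall followed by discarding a layer.

## I. Introduction

Encoding a qubit in a topological phase protects it from local noise, but also makes it hard to act on. The safest logical operations are those that preserve locality, since they cannot turn a small error into a large one. The main examples are constant depth circuits and short Hamiltonian evolutions. For two-dimensional stabilizer codes, these only produce Clifford gates [1]. In this paper we find all such operations for the Levin–Wen codes [2, 3], whose anyons are in general non-Abelian.

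Domain walls are one source of gates. A wall between the phases built from fusion categories $\mathcal C$ and $\mathcal C'$ is described by a bimodule category [4]. Barter, Bridgeman and Jones [5] studied the ring formed by the $\mathcal C$-$\mathcal C$ walls under concatenation. Part of their motivation was that its units, which form the Brauer–Picard group $\operatorname{BrPic}(\mathcal C)$, give fault-tolerant gates when swept across the code [6, 7]. They also asked whether non-invertible walls add computational power. Moving an Abelian anyon around a cycle is a second source of gates. This leads to two questions.

**Question 1:** Is every locality-preserving logical gate a product of an invertible wall and Abelian strings?

**Question 2:** What else becomes possible if the operation may be non-unitary, or may change the phase?

We answer both in Theorem 5 and Proposition 11. The answer to Question 1 is yes. On a surface $\Sigma$, the gates form the image of
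$$H_1(\Sigma;A)\rtimes\operatorname{BrPic}(\mathcal C),$$
where $A$ is the group of Abelian anyons. In large genus this group acts faithfully. For Question 2, the only new possibility is to split the phase into two layers and discard one. In particular, a local operation that maps a code into itself acts unitarily on it.

For stacks of toric codes, the correspondence between gates and walls was worked out by Webster and Bartlett [8]. The closest result for non-Abelian codes is due to Beverland et al. [9]. They showed that a gate induces automorphisms of the Verlinde algebra, derived further constraints from changes of basis, and solved these in examples. Permutations of anyons do not capture the general answer, since some walls fix every anyon and still act in higher genus [10, 11]. The positive answer to Question 1 is expected from field theory [12], and has recently been used as a physical argument [13].

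There are also rigorous invariants of local operations. Haah showed that the $S$-matrix is one [14]. On the infinite plane, Ogata showed that quasi-local automorphisms preserve the braided category of sectors [15], and that finite depth channels can only pass to a subcategory [16]. Bols and Kjær computed this category for Levin–Wen models [17]. These results concern the phase, and do not determine the action on encoded information.

Our proof reduces the problem to a finite-dimensional one involving five anyons. It then recovers a braided functor from operators that move and split anyons, an idea that goes back to Doplicher, Haag and Roberts [18] (see also [19]).

The paper is organized as follows. Section II gives the definitions, the main theorem and the lattice facts we need. Section III proves the theorem. Section IV shows that all the permitted operations occur, and treats examples and codes with punctures. Section V concludes.

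## II. Preliminaries

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g$ with a fixed metric. The categories $\mathcal C,\mathcal C'$ are unitary fusion categories, with Drinfeld centers $\mathcal B,\mathcal B'$. An *anyon* is a simple object of the center. Primed symbols refer to $\mathcal C'$. A *contraction* is an operator of norm at most one.

**Definition 1 (State spaces).** The TQFT of $\mathcal B$ [20] assigns a Hilbert space $V$ to $\Sigma$. It assigns a space $V(\mathbf a)$ to $\Sigma$ with anyons $\mathbf a=(a_1,\dots,a_n)$ at framed points $p_1,\dots,p_n$. We put
$$\mathbb V=\bigoplus_{\mathbf a}V(\mathbf a),\qquad V=V(1,\dots,1).$$
A $\mathcal B$-colored ribbon graph $\Gamma$ in $\Sigma\times[0,1]$ acts by an operator $W(\Gamma)$. Closed graphs span $\operatorname{End}V$.

Let $R$ be a disc with no marked point on its boundary. After arranging its marked points in a row, morphisms between tensor products of their labels act on $\mathbb V$. These operators form a $*$-algebra $\mathcal O_R$. It depends only on the isotopy class of $R$ relative to the marked points.

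**Definition 2 (Strings and wall channels).** An Abelian anyon $s$ has scalar monodromy $m(s,x)$ with each anyon $x$. The functions $m(s,\cdot)$ are exactly the $U(1)$-valued functions $t$ on anyons such that [21]
$$t(c)=t(a)t(b)\quad\text{whenever } c\subset a\otimes b. \tag{1}$$
A class $\alpha\in H_1(\Sigma;A')$ is represented by curves colored by Abelian anyons of $\mathcal B'$. It gives a unitary $W'(\alpha)$, defined up to a phase. For a closed graph with simple edge colors,
$$W'(\alpha)^\dagger W'(\Gamma)W'(\alpha)=\chi_\alpha(\Gamma)W'(\Gamma),$$
where $\chi_\alpha(\Gamma)$ is the product of the factors $m(s,x)^{\pm1}$ over the crossings of $\alpha$ with $\Gamma$.

Let $F:\mathcal B'\to\mathcal B$ be a fully faithful unitary braided functor. Then $\mathcal B\simeq\mathcal B'\boxtimes\mathcal B''$ for a modular category $\mathcal B''$ [22], so $V=V'\otimes V''$. The *wall channel* $\mathcal E_{F,\alpha}$ traces out $V''$ and then applies $W'(\alpha)$. In the Heisenberg picture it is characterized by
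$$\mathcal E^*_{F,\alpha}\big(W'(\Gamma)\big)=\chi_\alpha(\Gamma)\,W(F\Gamma). \tag{2}$$

If $F$ is an equivalence, it induces a unitary $V(F):V'\to V$, and the channel is the gate $W'(\alpha)V(F)^\dagger$. Braided equivalences of centers correspond to invertible bimodule categories [23], and can always be made unitary [24]. Thus $V(F)$ is the action of an invertible domain wall.

**Definition 3 (Levin–Wen code).** Take a trivalent cellulation of $\Sigma$ whose faces are embedded discs. Its *mesh* is the largest diameter of a face. Each vertex carries the Hilbert space $\bigoplus\mathcal C(1,x\otimes y\otimes z)$, summed over simple labels of its half-edges.

The *constraints* are the usual commuting projectors. There is one for each edge, matching its two labels, and one for each face. We also allow ancilla sites of any finite dimension, each held in a fixed state by a one-site constraint. The total Hilbert space is $H$, and the product of all constraints is $P$. The code space $PH$ is identified with $V$ [25, 26].

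**Definition 4 (Locality).** Let $U:H\to H'\otimes G$ be unitary, where $G$ is a collection of sites on $\Sigma$ that will be discarded. Write $S^\delta$ for the $\delta$-neighborhood of $S\subset\Sigma$. We call $U$ *$(\delta,\epsilon)$-local* if the following holds for every $S$ and every finite-dimensional auxiliary system. Conjugation by $U$ or $U^\dagger$ takes any contraction acting on $S$ and the auxiliary system to within $\epsilon$ of a contraction acting on $S^\delta$ and the auxiliary system.

A circuit whose light cones have radius at most $\delta$ is $(\delta,0)$-local. Circuits of local channels, including measurements with local feedback, are covered by dilating each gate. On a lattice of bounded geometry and linear size $L$, evolution under a bounded finite range Hamiltonian for a time $cL$, with $c$ small, is $(\delta,e^{-\Omega(L)})$-local by the Lieb–Robinson bound [27].

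Our main result is the following.

**Theorem 5.** *There is $\delta>0$, depending only on $\Sigma$, and there are $\epsilon_0,M,\kappa>0$, depending only on $\Sigma,\mathcal C,\mathcal C'$, with the following property. Take Levin–Wen codes for $\mathcal C$ and $\mathcal C'$ of mesh at most $\delta$. Let $U:H\to H'\otimes G$ be $(\delta,\epsilon)$-local with $\epsilon\le\epsilon_0$, and suppose that*
$$\|((1-P')\otimes1)UP\|\le\epsilon .$$
*Then there is a wall channel $\mathcal E_{F,\alpha}$ such that*
$$\|PU^\dagger(O\otimes1)UP-\mathcal E^*_{F,\alpha}(O)\|\le M\epsilon^\kappa\|O\|\qquad\text{for all }O\in\operatorname{End}V' .$$

When $\epsilon=0$, the logical operation is exactly a wall channel. The two cellulations may differ, and no translation invariance is assumed.

The proof uses the standard string-net description of excited states, which we now recall. See [25, 26] for the identifications and their compatibility with gluing, and [3, 17] for the inner products.

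A *lattice disc* is a closed disc that is a union of faces. A *hole* is a lattice disc with at least two faces. Take disjoint holes $h_1,\dots,h_n$ around $p_1,\dots,p_n$, where $n=0$ is allowed. Let $Q$ be the product of all constraints except those of the faces, edges and ancillas interior to the holes. There is a unitary identification
$$QH\cong\bigoplus_{\mathbf a}V(\mathbf a)\otimes K_{1,a_1}\otimes\cdots\otimes K_{n,a_n}. \tag{3}$$
Here $K_{i,a}\neq0$ is the Hilbert space of the sites inside $h_i$, tensored with $\bigoplus\mathcal C(a,x_1\otimes\cdots\otimes x_r)$. The sum runs over the labels of the half-edges pointing into $h_i$. The code space is $V\otimes k^0_1\otimes\cdots\otimes k^0_n$ for certain unit vectors $k_i^0\in K_{i,1}$.

Let $R$ be a lattice disc whose boundary avoids the holes, and let $I$ index the holes inside it. We write $a_I$ and $K_{a_I}$ for tensor products over $I$. Let $H_R$ be the Hilbert space of the sites in $R$, and let $Q_R$ be the product of the factors of $Q$ belonging to $R$. Then
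$$Q_RH_R\cong\bigoplus_{c,\,a_I}\mathcal B(c,a_I)\otimes K_{a_I}\otimes K^{\rm out}_c, \tag{4}$$
and (3) is obtained from (4) by gluing. The tube algebra of $\partial R$ acts by operators on the vertices of $\partial R$. These commute with $Q_R$, and their image on (4) is $\bigoplus_c\operatorname{End}K^{\rm out}_c$.

The $C^*$-algebra
$$\mathcal N_R=\bigoplus_{a_I,b_I}\mathcal B(a_I,b_I)\otimes\operatorname{Hom}(K_{a_I},K_{b_I})$$
acts on (3). The next proposition is a form of local topological order [28, 29].

**Proposition 6.**

*(a) The action of $\mathcal N_R$ on $QH$ is the restriction of a $*$-homomorphism into the operators that are supported in $R$ and commute with $Q$.*

*(b) Let $R_1,\dots,R_l$ be disjoint discs of this kind, and let $X_k$ be supported in the interior of $R_k$. Then $QX_kQ$ acts as an element of $\mathcal N_{R_k}$, and $QX_1\cdots X_lQ=\prod_kQX_kQ$.*

*Proof.* Let $\mathcal N_R$ act on the first two factors of (4), and by zero on the orthogonal complement. Its image is the commutant of the tube algebra in $\operatorname{End}(Q_RH_R)$. Every factor of $Q$ outside $Q_R$ acts on $R$ through the tube algebra, which proves (a).

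For (b), the operator $Q_{R_k}X_kQ_{R_k}$ commutes with the tube algebra. It therefore lies in the image of $\mathcal N_{R_k}$ and commutes with $Q$. Now use $Q=QQ_{R_1}\cdots Q_{R_l}$. ∎

Choosing unit vectors $k_{i,a}\in K_{i,a}$ with $k_{i,1}=k_i^0$ gives an isometry $\iota:\mathbb V\to H$ extending the inclusion of the code. By Proposition 6, each contraction $f\in\mathcal O_R$ is implemented by a contraction $\hat f$ supported in $R$:
$$\hat f\iota=\iota f,\qquad \hat f^\dagger\iota=\iota f^\dagger . \tag{5}$$
Conversely, $\iota^\dagger X\iota\in\mathcal O_R$ whenever $X$ is supported in the interior of $R$.

## III. Computing the logical action

Write $\Sigma$ minus an open disc as a disc $D$ with $2g$ bands attached. Mark five points $p_1,\dots,p_5$ in a row in $D$. We use the following arcs, whose interiors avoid the marked points:

- the four segments $p_ip_{i+1}$;
- an arc in $D$ from $p_1$ to $p_3$, passing beside $p_2$;
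- for each band $j$, an arc $\gamma_j$ from $p_2$ to $p_3$ that runs once through that band and otherwise stays in $D$. We choose it so that $p_1p_2$, $\gamma_j$ and $p_3p_4$ join to form an embedded arc.

Let $\mathcal R$ be the set of thin disc neighborhoods of these arcs. Each contains exactly two marked points.

**Definition 7.** A *transfer* consists of a Hilbert space $G_0$, injections $\pi_1,\dots,\pi_5$ from the anyons of $\mathcal B'$ to those of $\mathcal B$ with $\pi_i(1)=1$, and an isometry $u:\mathbb V'\otimes G_0\to\mathbb V$. We require:

1. $u$ maps $V'(\mathbf a)\otimes G_0$ into $V(\pi_1a_1,\dots,\pi_5a_5)$, and maps $V'\otimes G_0$ onto $V$.
2. For each $R\in\mathcal R$ and $f'\in\mathcal O'_R$ there is $f\in\mathcal O_R$ with
$$u(f'\otimes1)=fu,\qquad u(f'^\dagger\otimes1)=f^\dagger u. \tag{6}$$

The theorem splits into a statement about the lattice and a statement about the TQFT.

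**Proposition 8.** *Under the hypotheses of Theorem 5, there is a transfer with $G_0\subset G$ such that $U^\dagger$ and $u$ differ by $O(\epsilon^\kappa)$ on $V'\otimes G_0$.*

**Proposition 9.** *For every transfer there are $F$ and $\alpha$ as in Definition 2 such that, for all closed graphs $\Gamma$,*
$$u\,(W'(\Gamma)\otimes1)=\chi_\alpha(\Gamma)\,W(F\Gamma)\,u\qquad\text{on }V'\otimes G_0 .$$

*Proof of Theorem 5.* Regard $u$ as a unitary $V'\otimes G_0\to V$. By Proposition 8, $PU^\dagger(O\otimes1)UP$ is within $O(\epsilon^\kappa)\|O\|$ of $u(O\otimes1)u^\dagger$. By Proposition 9 and (2), the latter is $\mathcal E^*_{F,\alpha}(O)$. ∎

### A. From the lattice to a transfer

We write $X\approx Y$ if $\|X-Y\|\le M\epsilon^\kappa$ for some positive constants depending only on $\Sigma,\mathcal C,\mathcal C'$. The constants may change from line to line, and we take $\epsilon$ small.

Let $S_1,\dots,S_5$ be disjoint regions. Let $j$ be an isometry from a space $\bigoplus_{\mathbf a}L_{\mathbf a}$ into a lattice Hilbert space, and let $P_{\mathbf a}$ project onto $L_{\mathbf a}$. We say that $j$ is *screened* on the $S_i$ if there are density matrices $\sigma_{i,a}$ on $S_i$ such that
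$$j^\dagger Nj\approx\sum_{\mathbf a}\operatorname{tr}\big(N\,\sigma_{1,a_1}\otimes\cdots\otimes\sigma_{5,a_5}\big)P_{\mathbf a}$$
for every contraction $N$ supported on $\bigcup S_i$. We allow the case of a single summand.

**Lemma 10.** *If the regions $S_i^\delta$ are disjoint and $j$ is screened on them, then $Uj$ is screened on the $S_i$. The same holds for $U^\dagger$.*

*Proof.* Let $T_i$ swap the sites of $S_i$ with an auxiliary copy of them, prepared in a state $|0\rangle$. Choose a contraction $\tilde T_i$, acting on $S_i^\delta$ and this copy, within $\epsilon$ of $U^\dagger T_iU$. Put
$$\Phi_i(N)=\langle0|\tilde T_i^\dagger(1\otimes N)\tilde T_i|0\rangle ,$$
where $N$ acts on the copy. This is a completely positive contraction into the operators on $S_i^\delta$, and $\Phi_i(1)\approx1$. For every contraction $N$ on $\bigcup S_i$ we have $U^\dagger NU\approx(\Phi_1\otimes\cdots\otimes\Phi_5)(N)$. The states $\Phi_i^*(\sigma_{i,a})$, once normalized, therefore screen $Uj$. ∎

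*Proof of Proposition 8.* Around each $p_i$ choose small concentric discs $\Delta_i^1\subset\cdots\subset\Delta_i^5$ of increasing radius. We take the $\Delta_i^5$ disjoint from each other and from the boundaries of the discs in $\mathcal R$. Cover $\Sigma$ by finitely many small discs, called *patches*. Each patch is either interior to some $\Delta_i^2$ or disjoint from all the $\Delta_i^1$.

These choices depend only on $\Sigma$. Choose $\delta$ so small that every constraint is supported in a patch. We also require that each of these finitely many discs can be enlarged by a few multiples of $\delta$, and replaced by a lattice disc, without changing the stated inclusions and disjointness. (Take the faces meeting the disc and fill in any enclosed regions.) We make such enlargements without further comment.

For the code $V'$, choose holes inside the $\Delta_i^1$ and any embedding $\iota':\mathbb V'\to H'$ as in Section II. For the code $V$, choose holes that contain $\Delta_i^2$ and lie well inside $\Delta_i^3$. Let $Q$ be the corresponding projector on $H$.

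**Step 1: the image of the code factorizes.** Put $\Pi=UPU^\dagger$. Write $P=\prod_kP_k$, where $P_k$ is a product of constraints in the $k$th patch. Let $w$ be a unitary on $V'$, extended by zero to $H'$.

By Proposition 6(b), operators on a patch compress to scalars on $V'$. So the erasure of a patch is correctable, and $w$ is implemented on $V'$ by a unitary $\hat w$ supported outside the enlarged $k$th patch. This is the cleaning lemma [30]. Since $\Pi\approx P'\Pi$,
$$UP_kU^\dagger\,w\Pi\approx UP_kU^\dagger\,\hat w\Pi\approx\hat w\,UP_kU^\dagger\,\Pi=\hat w\Pi\approx w\Pi .$$
The number of patches is fixed, so $\Pi w\Pi\approx w\Pi$. Applying this also to $w^\dagger$ gives $w\Pi w^\dagger\approx\Pi$.

Averaging over $w$ gives $\Pi\approx P'\otimes Z$ for a positive operator $Z$ on $G$. Let $G_0$ be the spectral subspace of $Z$ above $1/2$. Then $\Pi$ is approximately the projector onto $V'\otimes G_0$. In particular, $\dim G_0=\dim V/\dim V'$. Define the isometry
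$$j=U^\dagger(\iota'\otimes1):\mathbb V'\otimes G_0\to H .$$

**Step 2: $Qj\approx j$.** Write $Q=\prod_kQ_k$, with one factor for each patch that avoids the $\Delta_i^1$. The operator $UQ_kU^\dagger$ is approximately supported in a disc containing no hole of $V'$. By Proposition 6(b), $j^\dagger Q_kj\approx1\otimes Z_k$ for some operator $Z_k$ on $G_0$. Since $j$ maps $V'\otimes G_0$ approximately into $V$, we have $Z_k\approx1$. Hence $Q_kj\approx j$ for each $k$.

**Step 3: the holes are uncorrelated.** By Proposition 6(b), the code $V$ is screened on the $\Delta_i^5$. By Lemma 10 and Step 1, $V'\otimes G_0$ is screened on the $\Delta_i^4$, and hence so is $G_0\subset G$.

By Proposition 6(b) again, $\iota'$ is screened on the $\Delta_i^4$ with no error. Compressing first on $H'$ and then on $G$ shows that $\iota'\otimes1$ is screened there too. Lemma 10 now shows that $j$ is screened on the $\Delta_i^3$.

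Put $\mathcal N_i=\bigoplus_x\operatorname{End}K_{i,x}$. By Proposition 6(a), this algebra acts by operators in $\Delta_i^3$. So for each anyon $a$ of $\mathcal B'$ there is a positive $\rho_{i,a}\in\mathcal N_i$, of trace at most one, such that
$$(Qj)^\dagger N(Qj)\approx\sum_{\mathbf a}\operatorname{tr}\big(N\,\rho_{1,a_1}\otimes\cdots\otimes\rho_{5,a_5}\big)P_{\mathbf a} \tag{7}$$
for all contractions $N\in\bigotimes_i\mathcal N_i$. Every label occurs at every point in a nonzero summand of $\mathbb V'$, so $\operatorname{tr}\rho_{i,a}\approx1$.

**Step 4: each hole is in a pure state.** Take $R\in\mathcal R$, containing $p_i$ and $p_l$. Let $c'_a\in\mathcal O'_R$ be the normalized operator creating a pair $(a,\bar a)$ at these points. Define $c_x\in\mathcal O_R$ similarly. Fix a unit vector $\xi\in V'\otimes G_0$, and a unit vector $\psi\in V$ with $j\xi\approx\psi$.

By (5) and locality, $jc'_a\xi\approx X\psi$ for a contraction $X$ supported near $R$. By Step 2, $jc_a'\xi\approx QX\psi$. Proposition 6(b) puts $QXQ$ in $\mathcal N_R$. Every morphism from $1$ to a product of two anyons is a multiple of some $c_x$. Omitting the vectors $k^0$ at the other holes, we get
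$$jc'_a\xi\approx\sum_xc_x\psi\otimes n_x,\qquad n_x\in K_{i,x}\otimes K_{l,\bar x}. \tag{8}$$
The vectors $c_x\psi$ are orthonormal. Comparing with (7) gives, in trace norm,
$$\sum_x|n_x\rangle\langle n_x|\approx\rho_{i,a}\otimes\rho_{l,\bar a}.$$

On the left, the labels at the two holes are always dual to each other. On the right, they are independent. Hence $\sum_x\|n_x\|^4\approx1$, and the left side is approximately pure. It follows that
$$\rho_{i,a}\approx|k_{i,a}\rangle\langle k_{i,a}|$$
for a unit vector $k_{i,a}$ lying in a single space $K_{i,\pi_i(a)}$. This defines $\pi_i$. For $a=1$ we may take $k_{i,1}=k_i^0$, so $\pi_i(1)=1$.

Equation (8) now says that $jc'_a\xi$ is, up to a phase, approximately $c_{\pi_i(a)}\psi\otimes k_{i,a}\otimes k_{l,\bar a}$. Suppose $\pi_i(a)=\pi_i(b)$ with $a\ne b$. Then a contraction in $\mathcal N_i\otimes\mathcal N_l$ takes $jc'_a\xi$ approximately to $jc'_b\xi$. This is impossible, because the right side of (7) is diagonal in the labels. So $\pi_i$ is injective.

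**Step 5: the transfer.** Define $\iota:\mathbb V\to H$ using the vector $k_{i,a}$ for the label $\pi_i(a)$, and arbitrary unit vectors for the remaining labels. Define a contraction $u$ on $V'(\mathbf a)\otimes G_0$ as the component of $\iota^\dagger j$ in $V(\pi_1a_1,\dots,\pi_5a_5)$. By (7) and Step 4,
$$j\approx\iota u,\qquad u^\dagger u\approx1 .$$

Let $f'\in\mathcal O'_R$ be a contraction, implemented by $\hat f'$ as in (5). Choose a contraction $X\approx U^\dagger\hat f'U$ supported near $R$, and put $f=\iota^\dagger X\iota\in\mathcal O_R$. Then
$$fu\approx\iota^\dagger U^\dagger\hat f'Uj=\iota^\dagger j(f'\otimes1)\approx u(f'\otimes1).$$
The same holds for the adjoints. So (6) holds approximately.

It remains to remove the errors. Fix a basis of contractions for each $\mathcal O'_R$. The operator $u$, together with the $f$ associated to these bases, is a point in one of finitely many compact semialgebraic sets, indexed by the injections $\pi_i$. These sets do not depend on the lattice, since $\dim G_0$ is fixed.

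Let $h$ be the sum of the squared Hilbert–Schmidt norms of the errors in $u^\dagger u=1$ and in (6). This is a polynomial, and $h\approx0$ at our point. If $h$ has no zero on the set, then it is bounded below, which is excluded for small $\epsilon_0$. Otherwise, the Łojasiewicz inequality [31, §2.6] bounds the distance to the zero set by a constant times a positive power of $h$.

A zero of $h$ is a transfer. Indeed, it maps $V'\otimes G_0$ onto $V$ because the dimensions agree. Finally, $j\approx\iota u$ restricts to $U^\dagger\approx u$ on $V'\otimes G_0$. ∎

### B. From a transfer to a domain wall

*Proof of Proposition 9.* Write $f'\sim f$ when (6) holds. This relation respects linear combinations, products and adjoints. It relates the projector onto label $a$ at $p_i$ to the projector onto $\pi_i(a)$. So if $f'$ has definite source and target labels, we may choose $f$ to have the corresponding labels.

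We will repeatedly use a *cancellation rule*. Let $f$ be a morphism in a disc not containing $p_5$. Suppose its source has a label $\pi_i(c)$ at one point $p_i$, and the label $1$ at the other points of the disc. Then $fu=0$ implies $f=0$. Indeed, $f^\dagger f$ is a multiple of a label projector, and the summand of $\mathbb V'$ with $c$ at $p_i$, $\bar c$ at $p_5$ and no other anyons is nonzero.

**Step 1: moving.** For $i=1,2,3$, let $\tau_i(a)$ move $a$ from $p_i$ to an empty $p_{i+1}$. Then $\tau_i'(a)$ is related to a nonzero morphism $\pi_ia\otimes1\to1\otimes\pi_{i+1}a$. Hence $\pi_1=\cdots=\pi_4$, and we call this map $\pi$. The morphism is a phase times $\tau_i(\pi a)$, and the phase is $1$ for $a=1$.

Multiply $u$ by phases depending on the labels at $p_2$, $p_3$ and $p_4$, so that
$$\tau'_i(a)\sim\tau_i(\pi a).$$
The result is still a transfer, and is unchanged on $V'\otimes G_0$.

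**Step 2: splitting.** For $v\in\mathcal B'(c,a\otimes b)$, let $v_i$ be the operator taking the labels $(c,1)$ at $p_i,p_{i+1}$ to $(a,b)$. By cancellation, there is a unique
$$Jv\in\mathcal B(\pi c,\pi a\otimes\pi b)\quad\text{with}\quad v_1\sim(Jv)_1 .$$
The map $J$ is linear and isometric. On three consecutive points labelled $(c,1,1)$, in either category, we have
$$\tau_i(a)\,\tau_{i+1}(b)\,v_i=v_{i+1}\,\tau_i(c). \tag{9}$$
Cancellation then gives $v_i\sim(Jv)_i$ for $i=2,3$ as well.

Next we show that the $Jv$ exhaust $\pi a\otimes\pi b$. Let $v$ run over orthonormal bases for all $c$, and put
$$e=\mathrm{id}_{\pi a\otimes\pi b}-\sum_v(Jv)(Jv)^\dagger .$$
This is a projector. Placed at $p_2,p_3$, it satisfies $eu=0$, because $\sum_v vv^\dagger=\mathrm{id}_{a\otimes b}$.

Start from a unit vector in $V'\otimes G_0$ and create pairs $(\bar a,a)$ at $p_1,p_2$ and $(b,\bar b)$ at $p_3,p_4$. The image under $u$ is, up to a phase, the analogous state of two pairs in $\mathcal B$. In that state $e$ has expectation $\operatorname{tr}(e)/(d_{\pi a}d_{\pi b})$, where $d$ denotes the quantum dimension. So $e=0$.

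The two kinds of splitting tree from one anyon to three are
$$(v\otimes\mathrm{id}_z)\,w=v_1\,\tau_2(z)\,w_1,\qquad(\mathrm{id}\otimes v)\,w=v_2\,w_1 .$$
Each is related to the tree obtained by applying $J$ at both vertices. By cancellation, $J$ preserves all linear relations among these trees, so it intertwines the associators. It preserves the unit morphisms by Step 1.

Therefore $\pi$ and $J$ define a fully faithful unitary tensor functor $F:\mathcal B'\to\mathcal B$. The $v_i$ and their adjoints generate all morphisms in $D$ on the points $p_1,\dots,p_4$. So every such morphism satisfies
$$f'\sim F(f'). \tag{10}$$

**Step 3: braiding.** Let $\beta(a)$ move $a$ from $p_1$ to an empty $p_3$, along the arc passing beside $p_2$. As in Step 1, $\beta'(a)$ is related to a phase times $\beta(\pi a)$. When $p_2$ is empty, $\beta(a)=\tau_2(a)\tau_1(a)$, so this phase is $1$.

When $p_2$ carries $b$, the operator $\beta(a)$ is the braiding $a\otimes b\otimes1\to1\otimes b\otimes a$. Precompose with an arbitrary $v_1$, compare with (10), and cancel. This shows that $F$ preserves the braiding. Being unitary, it also preserves dimensions and twists.

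**Step 4: the bands.** Parametrize a neighborhood of the embedded arc $p_1p_2\cup\gamma_j\cup p_3p_4$ so that it agrees with $D$ near the two segments. Let $\lambda_j(a)$ move $a$ along $\gamma_j$ from $p_2$ to an empty $p_3$. As before,
$$\lambda'_j(a)\sim t_j(a)\,\lambda_j(\pi a) \tag{11}$$
for a phase $t_j(a)$. Using (9) twice in this neighborhood gives, in either category,
$$\lambda_j(a)\,\tau_1(a)\,\tau_3(b)\,\lambda_j(b)\,v_1=v_3\,\lambda_j(c)\,\tau_1(c)$$
for $v:c\to a\otimes b$. By (10), (11) and cancellation, $t_j(a)t_j(b)=t_j(c)$ whenever $v\neq0$. By (1), $t_j=m(s_j,\cdot)$ for an Abelian anyon $s_j$ of $\mathcal B'$.

Choose a closed curve that crosses band $j$ once and avoids $D$ and the other bands. Color it by $s_j$, and orient it so that a strand $a$ along $\gamma_j$ contributes $m(s_j,a)$. Let $\alpha$ be the sum of these curves.

**Step 5: closed graphs.** We use the usual handle decomposition of ribbon graphs (see [32]). Isotope $\Gamma$ into $D$ and the bands, so that it passes through different bands at different heights. Fuse the strands in band $j$ into a sum of single strands with simple colors $a_j$.

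The rest of the graph lies in the ball $D\times[0,1]$. At the height of band $j$, we can arrange that the strand $a_j$ arrives from below at $p_2$, follows $\gamma_j$, and continues upward from $p_3$. All other strands at that height can be fused into a sum of simple strands at $p_1$. Thus $W'(\Gamma)$ is a linear combination of products
$$f'_{2g}\,\lambda'_{2g}(a_{2g})\,f'_{2g-1}\cdots f'_1\,\lambda'_1(a_1)\,f'_0,$$
where each $f'_k$ is a morphism in $D$ on $p_1,\dots,p_4$.

Applying $F$ gives the same decomposition of $W(F\Gamma)$. In each nonzero term, $\prod_jt_j(a_j)=\chi_\alpha(\Gamma)$ by (1). The proposition now follows from (10) and (11). ∎

## IV. The protected gates of the phase $Z(\mathcal C)$

We first check that every operation permitted by Theorem 5 occurs. The circuit for an invertible wall is due to Lootens et al. [7]. We recall it in order to identify its logical action.

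**Proposition 11.** *If the two codes use the same cellulation, every wall channel is implemented exactly by a circuit of gates on single faces, followed by discarding. The depth is bounded independently of the cellulation.*

*Proof.* Write $\mathcal B\simeq\mathcal B'\boxtimes\mathcal B''$. Then $\mathcal B''$ has trivial Witt class, so it is the center of a fusion category $\mathcal C''$ [33]. Connected separable algebras in unitary fusion categories are unitarizable [34]. We may therefore take $\mathcal C''$ to be unitary.

By [23, 24, 34], the equivalence comes from a unitary invertible bimodule $\mathcal M$ between $\mathcal C$ and $\mathcal C'\boxtimes\mathcal C''$. These two categories, together with $\mathcal M$ and its opposite, form a multifusion category. In its Levin–Wen model each face has one of two colors, corresponding to the two phases.

Inserting the loop $\sum_{x\in\operatorname{Irr}\mathcal M}d_x\,x/\dim\mathcal C$ into a face is a partial isometry. It maps the range of the face projector of one color onto that of the other. Add its adjoint, and extend by the identity, to get a unitary on that face. These unitaries commute. Their product has bounded depth, since the number of colors needed for a map on $\Sigma$ is bounded.

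This product takes the code for $\mathcal C$ to the code for $\mathcal C'\boxtimes\mathcal C''$. It commutes with the graph operators of the center of the multifusion category. Since these span the logical operators, its logical action is the identification $V=V'\otimes V''$, up to a phase. Now discard the layer $\mathcal C''$.

Finally, fusing an Abelian anyon $s$ into an edge cycle permutes the edge labels by $x\mapsto s\otimes x$, and acts unitarily on each vertex space. So $W'(\alpha)$ is a product of one-site unitaries. ∎

**Corollary 12.** *Let $g\ge1$ and let the mesh be sufficiently small. The logical operations from the code for $\mathcal C$ to itself, implemented exactly by $(\delta,0)$-local unitaries and discarding, are all unitary. Up to phases, they form the image of*
$$H_1(\Sigma;A)\rtimes\operatorname{BrPic}(\mathcal C)\longrightarrow PU(V),\qquad(\alpha,F)\mapsto W(\alpha)V(F).$$
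*The kernel is contained in the group of walls that fix every anyon type, with equality for $g=1$. It is trivial for all sufficiently large $g$.*

*Proof.* A fully faithful functor $\mathcal B\to\mathcal B$ is an equivalence. The first two claims therefore follow from Theorem 5 and Proposition 11.

Suppose $W(\alpha)V(F)$ is a scalar. For a nonseparating curve $\gamma$, the loop operators $W_b(\gamma)$ of the anyons $b$ are linearly independent. Conjugating them shows that $F$ fixes every anyon type and that $\alpha$ has trivial intersection with $\gamma$. Hence $\alpha=0$. On the torus, $V$ has a basis of anyon loops in a solid torus, and any such $F$ fixes this basis.

For general $g$, the operator $V(F)$ fixes the state of the empty handlebody, so the scalar is $1$. The functor $F$ is given by unitaries $J_{ab}^c$ on the spaces $\mathcal B(c,a\otimes b)$. It acts on the state of a colored spine of a handlebody by applying these at the vertices. For $g\geq2$, theta graphs give $J_{ab}^c\otimes\overline{J_{ab}^c}=1$. So each $J_{ab}^c$ is a phase $\omega(a,b,c)$.

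Consider the map $(a,b,c)\mapsto[a]+[b]-[c]$ from the free Abelian group on admissible triples to the free Abelian group on anyons. An element of its kernel specifies splitting and fusion vertices whose legs can be matched to form a closed graph. By adding trivially colored edges, we can make this graph a spine of any sufficiently large genus. Its state is nonzero, so $\omega$ is trivial on that element.

The kernel is finitely generated, so for large $g$ the character $\omega$ is trivial on all of it. Since $U(1)$ is divisible, $\omega(a,b,c)=\mu(a)\mu(b)/\mu(c)$ for some phases $\mu$. Thus $F$ is isomorphic to the identity. ∎

**Example IV.1 (Gate groups).** Table I lists the result for some familiar codes. The Brauer–Picard groups for finite groups are taken from [5, 35]. The last row proves the absence of gates that was argued on physical grounds in [13].

| $\mathcal C$ | $A$ | $\operatorname{BrPic}(\mathcal C)$ | Gates in genus $g\ge1$ |
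|---|---|---|---|
| $\mathbf{Vec}(\mathbb Z/p\mathbb Z)$, $p$ prime | $(\mathbb Z/p\mathbb Z)^2$ | $\mathrm{Dih}_{p-1}$, of order $2p-2$ | $(\mathbb Z/p\mathbb Z)^{4g}\rtimes\mathrm{Dih}_{p-1}$ |
| $\mathbf{Vec}(S_3)$ | $\mathbb Z/2\mathbb Z$ | $\mathbb Z/2\mathbb Z$ | $(\mathbb Z/2\mathbb Z)^{2g+1}$ |
| Fibonacci | trivial | trivial | identity only |
| $\mathbf{Vec}(M_{11})$ | trivial | trivial | identity only |

*Table I. All locality-preserving logical operations, up to phases.*

**Example IV.2 (Changing the phase).** On a common, sufficiently fine cellulation, a local operation from the code for $\mathcal C$ into the code for $\mathcal C'$ exists exactly when $Z(\mathcal C')$ is a Deligne factor of $Z(\mathcal C)$. Otherwise any such circuit needs depth linear in the system size, even if a small constant leakage is tolerated.

The color code, the toric code and the $\mathbb Z/4\mathbb Z$ code are singled out in [5] as having interesting non-invertible walls between them. The color code is two layers of toric code, so it converts to the toric code. The $\mathbb Z/4\mathbb Z$ code converts to neither of the others, because its anyons of order two braid trivially with each other. Neither of them converts to it, because they have no anyon of order four.

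**Example IV.3 (Perturbed codes).** A composite of a $(\delta_1,\epsilon_1)$-local and a $(\delta_2,\epsilon_2)$-local unitary is $(\delta_1+\delta_2,\epsilon_1+\epsilon_2)$-local. Theorem 5 therefore applies to any code obtained from a Levin–Wen code by an approximately local unitary. This includes the ground spaces obtained by quasi-adiabatic continuation along a uniformly gapped path of local Hamiltonians [36].

Information can also be stored in anyons. Fix finitely many punctures on $\Sigma$. In each code, place a hole of diameter at most $\delta$ at every puncture, and fix an anyon $z$ and a unit vector in the corresponding space $K_z$. We assume that the resulting code spaces are nonzero.

**Proposition 13.** *Theorem 5 holds for these codes, with $\mathcal E^*_{F,\alpha}$ given by (2). Here $\Gamma$ runs over closed graphs in the punctured surface, and the strings of $\alpha$ may end on punctures. The constants may also depend on the punctures and their labels.*

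*Proof.* Regard the projector onto each fixed vector as one more constraint. Choose $D$, the bands and the discs in $\mathcal R$ away from the punctures. Choose the patches so that each contains at most one puncture and has none on its boundary. By Proposition 6(b), operators on a patch with a puncture and no other hole still compress to scalars. The proof of Proposition 8 is then unchanged.

In Proposition 9, use enough bands to present the punctured surface. Replace the closed curves of Step 4 by transversals of the bands, extended to the punctures.

It remains to see that closed graphs span $\operatorname{End}V'$. Let $\Sigma^\circ$ be $\Sigma$ with small discs around the punctures removed. Then $\Sigma^\circ\times[0,1]$ is a handlebody, so its graphs span the state space of its boundary. By the gluing axiom, that space is the sum of the endomorphism algebras of the state spaces for all puncture labels. One summand is $\operatorname{End}V'$. ∎

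## V. Conclusions

We have classified the locality-preserving logical operations on Levin–Wen codes. For a single code on a closed surface, Abelian strings and the units of the Brauer–Picard ring account for all of them. Local measurement and dissipation add nothing. Modulo strings, the number of gates is at most $|\operatorname{BrPic}(\mathcal C)|$, however many qubits are encoded.

Using a non-invertible wall to change the code, other than by discarding a layer, therefore requires a resource outside Definition 4. Examples are long-range classical feedback, postselection and depth linear in the system size. It would be interesting to determine which walls become available with long-range feedback alone.

We have not treated codes with gapped boundaries or twist defects. We expect that the same method applies there, with some of the marked points placed on the walls.
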